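# The isomorphism problem for Poisson Bott–Samelson cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word in the simple reflections of a complex semisimple group defines a polynomial Poisson algebra, the coordinate ring of a Bott–Samelson cell. We show that, after an explicit normalization, this graded algebra determines the Cartan matrix and, in simply laced types, the positive braid of the word. We classify the Schubert cells of all full flag varieties up to Poisson isomorphism, and prove an analogous theorem for quantum Schubert cell algebras.

## 1. Introduction and statements of main results

### 1.1. Introduction

Let $G$ be a connected complex semisimple group with Borel subgroup $B$. A word $\mathbf i=(i_1,\dots,i_n)$ in the simple reflections defines the *Bott–Samelson cell*
$$X_{\mathbf i}=Bs_{i_1}B\times_B\cdots\times_B Bs_{i_n}B/B\;\cong\;\mathbb C^n,$$
which is a Schubert cell when $\mathbf i$ is reduced. It carries a standard Poisson structure. B. Elek and J.-H. Lu [EL] showed that its coordinate ring is a symmetric Poisson CGL extension in the sense of K. Goodearl and M. Yakimov [GY1].

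J.-H. Lu and M. Matviichuk [LM] classified symmetric Poisson CGL extensions *together with their ordered generators*. An isomorphism of Poisson algebras need not respect the generators, and braid moves already give non-linear isomorphisms. This leaves the isomorphism problem: which words, possibly for different groups, define the same Poisson algebra?

The closest results known to us concern the longest element of the Weyl group. Yakimov [Ya] solved the isomorphism problem for the algebras $U_q^+(\mathfrak g)$, and J. Levitt and Yakimov [LY] determined the Poisson automorphisms of the open Schubert cell. For closed Schubert varieties, without Poisson structure, the problem was solved by E. Richmond and W. Slofstra [RS].

In this paper we solve the problem for all Schubert cells. For simply laced groups we solve it for all Bott–Samelson cells up to torus-equivariant isomorphism, and up to arbitrary isomorphism when every letter is repeated. The proof has three steps.

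1) The leading exponent of a locally nilpotent derivation that preserves the bracket up to a torus term satisfies a linear system. We solve this system by the triangular inversion that Z. Liu, J.-H. Lu and Y. Mi [LLM, §3.3] used to compute mutation matrices.

2) The smallest solutions come from the simple root subgroups. So the action of $B$ can be read off from the Poisson algebra.

3) The action of $B$ detects the left divisors of the braid, which can then be removed one at a time.

One case is left open. For non-reduced words in types that are not simply laced, we recover the Cartan data and the action of $B$, but not the braid (Remark 3.4.3).

### 1.2. Statements of main results

Let $A=(a_{ij})_{i,j\in I}$ be a Cartan matrix of finite type, possibly decomposable. Let $\Gamma=\bigoplus_i\mathbb Z\alpha_i$ be its root lattice, with $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. A *Cartan form* for $A$ is a complex bilinear form
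$$\mathsf b=(\ ,\ )+\eta$$
on $\Gamma$, where $\eta$ is skew-symmetric and $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric, with $d_i\in\mathbb Q_{>0}$. Note that $\mathsf b$ determines $A$.

The maximal torus of $B$ grades $\mathbb C[X_{\mathbf i}]$ by $\Gamma$, and we write $|f|$ for the weight of a homogeneous element $f$. Let $\{\ ,\ \}_{\rm st}$ be the standard bracket defined by $(\ ,\ )$. We denote by $R(\mathsf b,\mathbf i)$ the algebra $\mathbb C[X_{\mathbf i}]$ with the bracket
$$\{f,f'\}=\{f,f'\}_{\rm st}+\eta(|f|,|f'|)\,ff'.$$
The twist $\eta$ is needed even to state the classification in the standard case $\eta=0$.

Let $[\mathbf i]=\sigma_{i_1}\cdots\sigma_{i_n}$ be the image of $\mathbf i$ in the positive braid monoid of $A$. Passing to a Levi subgroup, we may discard the letters that do not occur in $\mathbf i$. So we call $(\mathsf b,\mathbf i)$ a *pair* if every letter of $I$ occurs. Two pairs are *equivalent* if some bijection $I\to I'$ carries $\mathsf b$ to $\mathsf b'$ and $[\mathbf i]$ to $[\mathbf i']$. A *graded isomorphism* is an isomorphism that respects the gradings along some isomorphism $\Gamma\cong\Gamma'$.

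**Definition 1.2.1.** Distinct letters $i,j$ are *interlaced* in $\mathbf i$ if some $i$ precedes some $j$ and some $j$ precedes some $i$. A letter $i$ is *free* if it occurs once and $a_{ij}=0$ for all $j\ne i$. A pair is *tight* if

1) any two distinct letters $i,j$ with $a_{ij}\neq0$ are interlaced;

2) $\gcd\{a_{ji}:j\ne i\}=1$ for every letter $i$ that occurs once and is not free;

3) $d_i=1$ for every free letter $i$.

Condition 2) is automatic when $A$ is simply laced, and 3) is a normalization.

**Theorem A.**

1) (Proposition 3.2.1) Every pair $(\mathsf b,\mathbf i)$ has an explicit *tightening* $(\bar{\mathsf b},\mathbf i)$. It is a tight pair, and $R(\mathsf b,\mathbf i)$ is graded isomorphic to $R(\bar{\mathsf b},\mathbf i)$.

2) (Proposition 3.3.2) A graded Poisson isomorphism between the algebras of two tight pairs takes simple roots to simple roots and $\mathsf b$ to $\mathsf b'$. It intertwines the actions of the simple root subgroups, up to rescaling their parameters.

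3) (Proposition 3.4.2) Let $(\mathsf b,\mathbf i)$ and $(\mathsf b',\mathbf i')$ be tight, and assume that $A$ is simply laced or that $\mathbf i$ is reduced. Then $R(\mathsf b,\mathbf i)$ and $R(\mathsf b',\mathbf i')$ are graded isomorphic Poisson algebras if and only if the pairs are equivalent.

**Theorem B.** Let $(\mathsf b,\mathbf i)$ and $(\mathsf b',\mathbf i')$ be pairs, and let $\varphi$ be any isomorphism of Poisson algebras between $R(\mathsf b,\mathbf i)$ and $R(\mathsf b',\mathbf i')$.

1) (Proposition 4.1.2) If every letter occurs at least twice in $\mathbf i$, then $\varphi$ is graded.

2) (Proposition 4.2.1) If $\mathbf i$ and $\mathbf i'$ are reduced, then a graded isomorphism exists.

Tightening preserves both simply laced Cartan matrices and reduced words. The two theorems therefore give the following classification.

**Corollary 1.2.2.** Suppose that $\mathbf i$ and $\mathbf i'$ are both reduced, or that $A$ is simply laced and every letter occurs at least twice in $\mathbf i$. Then $R(\mathsf b,\mathbf i)\cong R(\mathsf b',\mathbf i')$ as Poisson algebras if and only if the tightenings of the two pairs are equivalent.

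**Example 1.2.3.** Tightening cannot be omitted. Take type $A_2$ with $d_i=1$ and $\eta=0$, and the words $(1,1,2,2,2)$ and $(2,2,2,1,1)$. Call the variables of the two letters $x_1,x_2$ and $y_1,y_2,y_3$. By (2.1) below, both words give the same brackets within each group, and both give $\{x_k,y_l\}=(-1)^{k+l}x_ky_l$. So the algebras are equal, although no diagram automorphism relates the two braids.

Now let $q\in\mathbb C^\times$ not be a root of unity, and let $U_q[w]\subset U_q^+(\mathfrak g)$ be the quantum Schubert cell algebra of a Weyl group element $w$.

**Theorem C.** (§5) Let $\mathfrak g$ and $\mathfrak g'$ be simple of rank at least $2$. Let $w$ and $w'$ have reduced words that use all letters and are tight. Then $U_q[w]\cong U_q[w']$ as $\mathbb C$-algebras if and only if an isomorphism of Dynkin diagrams carries $w$ to $w'$.

### 1.3. Notation and conventions

We set $\mathbb N=\mathbb Z_{\ge0}$ and $\mathfrak t=\operatorname{Hom}(\Gamma,\mathbb C)$. An element $t\in\mathfrak t$ acts on a $\Gamma$-graded algebra by the derivation $f\mapsto t(|f|)f$. For a word $\mathbf i$, set
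$$w_k=s_{i_1}\cdots s_{i_k},\qquad w=w_n,\qquad \beta_k=w_{k-1}\alpha_{i_k}.$$

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. For $m\in\mathbb Z^n$ put $|m|=\sum_km_k\beta_k$, and for $j\in I$ put $\mathbf 1_j=\sum_{i_k=j}e_k$. We order $\mathbb Z^n$ by declaring $m\prec m'$ if the last non-zero entry of $m'-m$ is positive. The degree $\deg f$ of a non-zero polynomial is its largest exponent in this order.

In §2 and §3.1 the word need not use all letters.

## 2. Preliminaries on Bott–Samelson cells

### 2.1. The Poisson bracket

Fix simple root subgroups $u_i:\mathbb C\to B$ and the corresponding representatives $\bar s_i$. We use the coordinates
$$(x_1,\dots,x_n)\longmapsto[u_{i_1}(x_1)\bar s_{i_1},\dots,u_{i_n}(x_n)\bar s_{i_n}]$$
on $X_{\mathbf i}$, so that $|x_k|=\beta_k$.

Let $\partial_i$ be the derivation generating the left action of $u_i(\mathbb C)$. It is locally nilpotent of weight $-\alpha_i$, and $\partial_{i_1}=\partial/\partial x_1$. If $i$ occurs in $\mathbf i$, then $\partial_i\ne0$. Indeed, the image of $X_{\mathbf i}$ in $G/B$ is dense in a Schubert variety containing $\bar s_iB$, and $u_i(\mathbb C)$ moves this point.

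We use three known facts. Each is stated in the literature for $\eta=0$ and extends at once to all $\eta$.

**(P1)** [EL, §§3–4]. Put $\mathbf i^-=(i_2,\dots,i_n)$ and $\mathsf b^-(\mu,\nu)=\mathsf b(s_{i_1}\mu,s_{i_1}\nu)$. Then $\mathbb C[x_2,\dots,x_n]$ is a Poisson subalgebra, equal to $R(\mathsf b^-,\mathbf i^-)$ with its weights transformed by $s_{i_1}$. For homogeneous $f$ in this subalgebra,
$$\{x_1,f\}=-\mathsf b(|f|,\beta_1)\,x_1f+\delta f,\tag{2.1}$$
where $\delta$ is a non-zero constant times the derivation $\partial_{i_1}$ of $R(\mathsf b^-,\mathbf i^-)$. Moreover $\delta x_k\in\mathbb C[x_2,\dots,x_{k-1}]$.

Let $\Lambda$ be the skew-symmetric form on $\mathbb Z^n$ with $\Lambda(e_k,e_l)=-\mathsf b(\beta_l,\beta_k)$ for $k<l$. Iterating (P1) gives
$$\{x^v,x^{v'}\}=\Lambda(v,v')\,x^{v+v'}+\text{terms of smaller degree}.\tag{2.2}$$

**(P2)** If $[\mathbf i]=[\mathbf i']$, then $X_{\mathbf i}$ and $X_{\mathbf i'}$ are $B$-equivariantly isomorphic Poisson varieties.

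The isomorphism of varieties is classical [De]. It is Poisson because the standard structure on $G\times_B\cdots\times_BG/B$ is projected from a multiplicative one on $G$, so that multiplying consecutive factors is a Poisson map; see [LMo].

**(P3)** [GY1, Theorem 5.5, Corollary 5.10] and [LM, §6]; see also [LLM, §§3.1, 5.2]. For each letter $j$ occurring in $\mathbf i$ there is a homogeneous $\Delta_j$ with $\deg\Delta_j=\mathbf 1_j$ and $\{x_k,\Delta_j\}\in\mathbb C\,x_k\Delta_j$ for all $k$.

### 2.2. The matrix $Q$

As in [LM, LLM], let $Q$ be the upper triangular $n\times n$ matrix with $Q_{kk}=1$ and $Q_{kl}=a_{i_k,i_l}$ for $k<l$. For $(\mu,h)\in\Gamma\times\mathfrak t$ and $j\in I$, define
$$g=\mathsf b(\,\cdot\,,\mu)+h\in\mathfrak t,\qquad n_j(\mu,h)=-\frac{g(w\alpha_j)}{2d_j}.\tag{2.3}$$

**Lemma 2.2.1.** 1) One has $|Qe_p|=\alpha_{i_p}$ for all $p$, and
$$\Lambda(e_k,m)=\mathsf b(\beta_k,|m|)-2d_{i_k}(Q^{-1}m)_k.\tag{2.4}$$

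2) Suppose that $|m|=\mu$ and that, for some $p$ and some $c\in\mathbb C$,
$$\Lambda(e_k,m)+h(\beta_k)=c\,\delta_{kp}\quad\text{for all }k.\tag{2.5}$$
Then
$$m=\sum_jn_j(\mu,h)\,\mathbf 1_j-\kappa\,Qe_p,\qquad\kappa=\frac{c}{2d_{i_p}}.\tag{2.6}$$

*Proof.* We have $w_l\alpha_j=w_{l-1}\alpha_j-a_{i_l,j}\beta_l$. Summing over $l$ gives
$$\sum_{l>k}Q_{lp}\beta_l=w_k\alpha_{i_p}\quad(0\le k<p),\qquad\quad\sum_lQ_{kl}\frac{\beta_l}{d_{i_l}}=-\frac{w\alpha_{i_k}}{d_{i_k}},\tag{2.7}$$
where the second identity also uses $d_ia_{ij}=d_ja_{ji}$. The first identity with $k=0$ says that $|Qe_p|=\alpha_{i_p}$.

By the definition of $\Lambda$,
$$\mathsf b(\beta_k,|m|)-\Lambda(e_k,m)=2d_{i_k}m_k+2\sum_{l>k}(\beta_k,\beta_l)m_l.$$
Take $m=Qe_p$. The right side is $0$ for $k>p$ and $2d_{i_p}$ for $k=p$. For $k<p$ it equals $2d_{i_k}a_{i_k,i_p}+2(\beta_k,w_k\alpha_{i_p})=0$. This proves (2.4).

By (2.4), equation (2.5) says that $(Q^{-1}m)_k=g(\beta_k)/2d_{i_k}-\kappa\delta_{kp}$. Multiply by $Q$ and use the second identity in (2.7). ∎

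For consecutive occurrences $k<l$ of a letter $i$, put $\theta_k=Q(e_k-e_l)$. Since $Q$ is unimodular, these vectors form a basis of the kernel of $m\mapsto|m|$. They satisfy
$$\theta_k=-e_k-e_l-\sum_{k<r<l}a_{i_r,i}\,e_r,\qquad\Lambda(v,\theta_k)=-2d_i(v_k-v_l).\tag{2.8}$$

## 3. Proof of Theorem A on graded isomorphisms

### 3.1. Derivations and their types

Let $R=R(\mathsf b,\mathbf i)$.

**Definition 3.1.1.** Let $(\mu,h)\in\Gamma\times\mathfrak t$. A derivation $D$ of $R$ has *type* $(\mu,h)$ if it has weight $\mu$ and
$$D\{f,f'\}=\{Df,f'\}+\{f,Df'\}+h(|f|)\,f\,Df'-h(|f'|)\,f'\,Df\tag{3.1}$$
for all homogeneous $f,f'$. A non-zero element $y$ of weight $\mu$ is *normal of type* $(\mu,h)$ if $\{f,y\}=-h(|f|)fy$ for all homogeneous $f$.

Suppose that a Poisson polynomial extension $R[x]$ satisfies $\{x,f\}=h(|f|)xf+\delta f$. The Jacobi identity then shows that $\delta$ has type $(|x|,h)$. Applying this and (P1) to the word $(i,\mathbf i)$, we find that $\partial_i$ has type
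$$\epsilon_i=\bigl(-\alpha_i,\ \mathsf b(\,\cdot\,,\alpha_i)\bigr).$$
For this type the form $g$ in (2.3) is zero.

Every derivation is a finite sum of operators $x^v\mapsto\xi(v)x^{v+m}$, with distinct $m\in\mathbb Z^n$ and linear forms $\xi\ne0$. Let $\deg D$ be the largest $m$ that occurs. If such an $m$ is not in $\mathbb N^n$, then it has exactly one negative entry $m_p=-1$, and $\xi(v)$ is a multiple of $v_p$.

**Lemma 3.1.2.** Let $D\ne0$ have type $(\mu,h)$, and let $m=\deg D$.

1) If $m\in\mathbb N^n$, then $D$ is not locally nilpotent. If in addition $m\neq0$, then $D$ is not locally finite.

2) If $m_p=-1$ and $i=i_p$, then (2.6) holds with $\kappa=-h(\mu)/2d_i$. Explicitly, with $n_j=n_j(\mu,h)$,
$$n_i=\kappa-1,\qquad m_k=n_{i_k}\quad(k>p),\qquad m_k=n_{i_k}-\kappa a_{i_k,i}\quad(k<p).\tag{3.2}$$
If $i$ occurs more than once, then $\kappa$ is a non-zero integer. If $\kappa>0$, then $p$ is the first occurrence of $i$.

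*Proof.* Let $\xi$ be the linear form attached to $m$.

1) Take $v=m$ if $\xi(m)\ne0$, and otherwise any $v\in\mathbb N^n$ with $\xi(v)\ne0$. Then $\xi(v+km)\neq0$ for all $k\ge0$. Hence $D^kx^v$ is non-zero of degree $v+km$ for all $k$.

2) Put $\zeta(v)=\Lambda(v,m)+h(|v|)$. In (3.1) for $f=x^v$ and $f'=x^{v'}$, compare the coefficients of $x^{v+v'+m}$, using (2.2). This gives
$$\xi(v')\zeta(v)=\xi(v)\zeta(v').$$
So $\zeta(v)=cv_p$ for some $c$, which is (2.5). Taking $v=m$ gives $c=-h(\mu)$, and (3.2) follows from Lemma 2.2.1.

A later occurrence of $i$ forces $\kappa-1\in\mathbb N$, and an earlier one forces $-\kappa-1\in\mathbb N$. The last two claims follow. ∎

**Proposition 3.1.3.** Let $D\neq0$ have type $\epsilon_j$, and suppose that $\deg D\notin\mathbb N^n$, as is the case when $D$ is locally nilpotent. Then $j$ occurs in $\mathbf i$ and $D\in\mathbb C\partial_j$. In particular, $\partial_j=0$ if $j$ does not occur.

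*Proof.* Since $g=0$, (2.6) reads $\deg D=-\kappa Qe_p$. The $p$-th entry gives $\kappa=1$, and the weight gives $i_p=j$. So $p$ is the first occurrence of $j$, and $\deg D=-Qe_p\prec0$.

The same applies to $\partial_j\ne0$, so $D$ and $\partial_j$ have proportional leading terms. For a suitable $c$, the derivation $D-c\partial_j$ is therefore zero or has degree $\prec-Qe_p\prec0$. In the second case its degree is not in $\mathbb N^n$, so by the first paragraph it equals $-Qe_p$. This is a contradiction. ∎

### 3.2. Passing to a tight pair

Given a pair $(\mathsf b,\mathbf i)$, define $\bar A$ and $\bar d$ by three successive changes.

(a) Replace $a_{ij}$ by $0$ whenever $i\ne j$ are not interlaced.

(b) For each letter $i$ that occurs once and is not yet free, divide $d_i$ and all $a_{ji}$ with $j\ne i$ by $\gcd\{a_{ji}:j\ne i\}$.

(c) Put $\bar d_i=1$ for the free letters.

Two letters that each occur once are never interlaced, so the changes in (b) do not interfere with each other. Step (b) only turns a multiple edge at a leaf into a simple edge. Thus $\bar A$ is of finite type and is symmetrized by $\bar d$.

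**Proposition 3.2.1.** There is a unique skew-symmetric $\bar\eta$ such that the Cartan form $\bar{\mathsf b}$ given by $(\bar A,\bar d,\bar\eta)$ defines the same $\Lambda$ as $\mathsf b$. The pair $(\bar{\mathsf b},\mathbf i)$ is tight, and a rescaling of the variables is a graded Poisson isomorphism $R(\mathsf b,\mathbf i)\cong R(\bar{\mathsf b},\mathbf i)$. If $\mathbf i$ is reduced for $A$, then it is reduced for $\bar A$.

*Proof.* Tightness holds by construction.

The formulas (2.8) involve only the $d_i$ of repeated letters $i$, and the $a_{ji}$ with $j$ lying between two occurrences of $i$. None of these is changed by (a)–(c). So both root lattices are the quotient of $\mathbb Z^n$ by the span of the $\theta_k$, and we identify them. Moreover, the difference between $\Lambda$ and the untwisted form for $(\bar A,\bar d)$ descends to this quotient. This difference is $\bar\eta$.

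We compare the two brackets by descending induction; the result can also be deduced from the uniqueness theorem in [LM]. Suppose that after rescaling they agree on $S=\mathbb C[x_{k+1},\dots,x_n]$. Let $\delta$ and $\bar\delta$ be the two derivations of $S$ that appear in (2.1) for $x_k$. Both are locally nilpotent, and they have the same type because $\Lambda$ is the same. After the weights are transformed by $w_k^{-1}$, this type is $\epsilon_{i_k}$.

By Proposition 3.1.3, $\delta$ and $\bar\delta$ both vanish if $i_k$ does not occur again, and otherwise they are non-zero and proportional. Rescaling $x_k$ makes them equal.

Finally, a word is non-reduced exactly when $\beta_k=-\beta_l$ for some $k,l$. This condition depends only on the common grading. ∎

### 3.3. Recovering the Cartan form

Let $(\mathsf b,\mathbf i)$ be tight. By (2.8), $\Lambda(\,\cdot\,,\mathbf 1_j)$ vanishes on all $\theta_k$, so it equals $-h_j(|\cdot|)$ for a unique $h_j\in\mathfrak t$. By (P3) and (2.2), $\Delta_j$ is normal of type
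$$\nu_j=(|\mathbf 1_j|,\,h_j).$$
On $(\Gamma\otimes\mathbb C)\oplus\mathfrak t$ we use the pairing $\langle(\mu,h),(\mu',h')\rangle=h(\mu')+h'(\mu)$.

**Lemma 3.3.1.** 1) The $\nu_j$ are linearly independent, and the types of normal elements are exactly their $\mathbb N$-linear combinations.

2) $\langle\nu_j,\nu_k\rangle=0$ and $\langle\epsilon_i,\nu_k\rangle=2d_i\delta_{ik}$.

3) If a non-zero locally nilpotent derivation has type $(\mu,h)$ with $h(\mu)<0$, then for some $i$
$$(\mu,h)=\kappa\epsilon_i+(\kappa-1)\nu_i+\sum_{j\ne i}n_j\nu_j,\qquad\kappa>0,\quad n_j\in\mathbb N.$$
Here $\kappa$ is an integer unless $i$ is free.

*Proof.* By (2.2), the degree of a normal element satisfies (2.5) with $c=0$. So $n_k(\nu_j)=\delta_{jk}$ by (2.6), and the $\nu_j$ are independent.

Now suppose that $m$ and $(\mu,h)$ satisfy (2.6), and put $i=i_p$. The element $(\mu,h)-\sum_jn_j\nu_j$ is killed by all the functionals $n_k$, so its form $g$ vanishes. Its weight is $-\kappa\alpha_i$. Hence
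$$(\mu,h)=\kappa\epsilon_i+\sum_jn_j\nu_j.\tag{3.3}$$
For a normal element, $\kappa=0$ and the $n_j$ are the entries of its degree. Together with the products of the $\Delta_j$, this proves 1).

The first formula in 2) is the skew-symmetry of $\Lambda$. For the second, choose $p$ with $i_p=i$. By (2.4),
$$h_k(\alpha_i)=\Lambda(\mathbf 1_k,Qe_p)=\mathsf b(|\mathbf 1_k|,\alpha_i)-2d_i\delta_{ik}.$$

For 3), Lemma 3.1.2 gives (3.3) with $\kappa>0$ and $n_i=\kappa-1$, and $p$ is the first occurrence of $i$. Let $j\ne i$. Either $a_{ji}=0$, or $j$ occurs after $p$ by tightness. In both cases $n_j\in\mathbb N$ by (3.2).

If $i$ is repeated, then $\kappa\in\mathbb Z$ by Lemma 3.1.2. If $i$ occurs once and is not free, then every $j\ne i$ with $a_{ji}\ne0$ occurs on both sides of $p$. By (3.2), $\kappa a_{ji}\in\mathbb Z$ for all these $j$, and the gcd condition gives $\kappa\in\mathbb Z$. ∎

**Proposition 3.3.2.** Let $\varphi$ be a graded Poisson isomorphism between the algebras of tight pairs $(\mathsf b,\mathbf i)$ and $(\mathsf b',\mathbf i')$, and identify $\Gamma$ with $\Gamma'$ along $\varphi$. Then $I$ and $I'$ can be identified so that $\alpha_j=\alpha'_j$, $\mathsf b=\mathsf b'$, and $\varphi$ takes $\partial_j$ to a non-zero multiple of $\partial'_j$.

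*Proof.* Types are preserved by $\varphi$. By Lemma 3.3.1 1), we may identify $I$ with $I'$ so that $\nu_j=\nu_j'$.

Apply Lemma 3.3.1 3) for the first pair to the derivation $\partial'_j$, and pair the result with the $\nu_k$. This shows that $i=j$ and $\kappa=d'_j/d_j$, so that
$$\epsilon'_j=\kappa\epsilon_j+(\kappa-1)\nu_j+\sum_{k\ne j}n_k\nu_k,\qquad n_k\ge0.\tag{3.4}$$
The same holds with the two pairs exchanged.

We claim that $\kappa=1$. If $j$ is free for neither pair, then $\kappa$ and $\kappa^{-1}$ are positive integers. If $j$ is free for both, then $d_j=d_j'=1$.

It remains to exclude, by symmetry, that $j$ is free for the first pair only. Let $p$ be its position, and let $t\in\mathfrak t$ be the coefficient of $\alpha_j$. Then $\partial_j=\partial/\partial x_p$, and $t$ acts as $x_p\partial_j$. By (3.1), $\partial_j$ also has the type $(\mu,h)=\epsilon_j+(0,st)$ for every $s\in\mathbb C$. For this type, $h(\mu)=-(2d_j+s)$, and the pairing with $\nu_k$ is $(2d_j+s)\delta_{jk}$. If $2d_j+s>0$, Lemma 3.3.1 for the second pair forces $2d_j+s\in2d'_j\mathbb Z$. This is false for suitable $s$, and the claim is proved.

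By (3.4), both $\epsilon'_j-\epsilon_j$ and its negative are non-negative combinations of the $\nu_k$. So $\epsilon'_j=\epsilon_j$ for all $j$, which says that $\alpha'_j=\alpha_j$ and $\mathsf b'=\mathsf b$. The last assertion follows from Proposition 3.1.3. ∎

### 3.4. Recovering the braid

The next lemma is a geometric relative of the way left divisors are detected by sets of roots in D. Krammer's work [Kr].

**Lemma 3.4.1.** Let $A$ be simply laced. If the vector field $\partial_j$ has no zero on $X_{\mathbf i}$, then $\sigma_j$ is a left divisor of $[\mathbf i]$.

*Proof.* Write $E_\gamma$ for a root vector, and regard elements of the Lie algebra of $B$ as vector fields. Having no zero is invariant under $B$-conjugation, and by (P2) it depends only on the braid.

We use induction on $n$, the case $n=0$ being vacuous. Put $i=i_1$; we may assume $i\ne j$. Let $\gamma\ne\alpha_i$ be a positive root and let $a=u_i(x)\bar s_i$. Then
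$$\exp(tE_\gamma)\,[a,y]=[a,\ \exp(t\operatorname{Ad}_{a^{-1}}E_\gamma)\,y],\qquad y\in X_{\mathbf i^-}.\tag{3.5}$$
So $\operatorname{Ad}_{a^{-1}}E_{\alpha_j}$ has no zero on $X_{\mathbf i^-}$, for every $x$.

If $a_{ij}=0$, this element is $E_{\alpha_j}$. By induction $\sigma_j$ divides $[\mathbf i^-]$, and it commutes with $\sigma_i$.

If $a_{ij}=-1$, this element is $cE_{\alpha_i+\alpha_j}+c'xE_{\alpha_j}$ with $c,c'\neq0$. For $x=1$ it is conjugate under $u_i(\mathbb C)$ to $c'E_{\alpha_j}$. By induction, $[\mathbf i^-]=\sigma_j[\mathbf k]$ for some word $\mathbf k$.

For $x=0$ we see that $E_{\alpha_i+\alpha_j}$ has no zero on $X_{(j,\mathbf k)}$. Applying (3.5) to this cell at the points $[\bar s_j,y]$ shows that $E_{\alpha_i}$ has no zero on $X_{\mathbf k}$. By induction, $\sigma_i$ divides $[\mathbf k]$. Thus $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ divides $[\mathbf i]$. ∎

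**Proposition 3.4.2.** Suppose that $A$ is simply laced or that $\mathbf i$ is reduced. If a Poisson isomorphism $R(\mathsf b,\mathbf i)\to R(\mathsf b,\mathbf i')$ preserves weights, then $[\mathbf i]=[\mathbf i']$. The words need not use all letters.

*Proof.* Suppose that $\mathbf i$ is reduced. Then all $\beta'_k$ are positive, so $\mathbf i'$ is reduced as well. The Hilbert series $\prod_k(1-e^{\beta_k})^{-1}$ determines the inversion set $\{\beta_k\}$ of $w$. Hence $w=w'$ and $[\mathbf i]=[\mathbf i']$.

Suppose that $A$ is simply laced. The two words have the same length $n$, and we use induction on it. Put $j=i'_1$. By Proposition 3.1.3, the derivation $\partial'_j=\partial/\partial x'_1$ corresponds to a multiple of $\partial_j$. So $\partial_j$ has no zero. By Lemma 3.4.1 and (P2), we may assume that $i_1=j$.

The isomorphism now takes $\ker\partial_j$ to $\ker\partial'_j$. By (P1), it restricts to a weight-preserving Poisson isomorphism $R(\mathsf b^-,\mathbf i^-)\to R(\mathsf b^-,\mathbf i'^-)$, and the induction hypothesis applies. ∎

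Propositions 3.3.2 and 3.4.2 give the "only if" part of Theorem A 3), and (P2) gives the "if" part. This finishes the proof of Theorem A.

**Remark 3.4.3.** Lemma 3.4.1 fails in type $B_2$. Let $\alpha_i$ be short and $\alpha_j$ long. By (3.5), $\partial_j$ has no zero on $X_{(i,j,j,i,j)}$. Yet no braid move applies to this word, so $\sigma_j$ does not divide it. We have not decided whether Theorem A 3) holds for non-reduced words in types that are not simply laced.

## 4. Proof of Theorem B on arbitrary isomorphisms

### 4.1. Words with repeated letters

A Poisson derivation of weight $\mu$ is the same as a derivation of type $(\mu,0)$.

**Lemma 4.1.1.** For any word $\mathbf i$, every locally finite Poisson derivation $D$ of $R(\mathsf b,\mathbf i)$ of weight $0$ is given by an element of $\mathfrak t$.

*Proof.* We use induction on $n$ and assume $D\ne0$. If $\deg D\notin\mathbb N^n$, then $\kappa=0$ and $g=0$ in Lemma 3.1.2, so (2.6) gives $\deg D=0$, which is absurd. Hence $\deg D=0$ by Lemma 3.1.2 1). In particular $Dx_1=cx_1$ for some $c$.

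The commutator $[D,\partial_{i_1}]$ has type $\epsilon_{i_1}$, and it is zero or of degree $\prec0$. By Proposition 3.1.3 it is a multiple of $\partial_{i_1}$. So $D$ preserves $\ker\partial_{i_1}=\mathbb C[x_2,\dots,x_n]$, and by induction it acts there as some $t\in\mathfrak t$.

Applying $D$ to (2.1) gives $t(\beta_1)\delta=c\delta$. If $\delta\ne0$, then $t(\beta_1)=c$. If $\delta=0$, then $i_1$ does not occur again, so $\beta_1$ is not in the span of the other $\beta_k$, and we can choose $t$ with $t(\beta_1)=c$. In both cases $D=t$. ∎

**Proposition 4.1.2.** If every letter occurs at least twice in $\mathbf i$, then every Poisson isomorphism between $R(\mathsf b,\mathbf i)$ and the algebra of a pair $(\mathsf b',\mathbf i')$ is graded.

*Proof.* Identify the two algebras, and let $D\in\mathfrak t'$. Write $D=\sum_\mu D_\mu$ according to $\Gamma$-weights. This is a finite sum of Poisson derivations.

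Suppose that some $\mu\ne0$ occurs. Choose a real linear form on $\Gamma$ whose maximum on the occurring weights is positive and is attained at a single weight $\mu$. Since $D$ is locally finite, $D_\mu$ is locally nilpotent. It has type $(\mu,0)$, so $\kappa=0$ in Lemma 3.1.2. This is impossible, because every letter is repeated.

So $D$ has weight $0$, and $\mathfrak t'\subset\mathfrak t$ by Lemma 4.1.1. Then $\mathfrak t$ commutes with $\mathfrak t'$, and the same lemma for the second pair gives $\mathfrak t\subset\mathfrak t'$. Thus the two gradings have the same homogeneous components. Since the weights generate $\Gamma$ and $\Gamma'$, the gradings correspond along an isomorphism of lattices. ∎

### 4.2. Reduced words

We state the next result in a form that also covers §5. For a related lemma on algebras generated in degree one, see [BZ].

Consider algebras $R$, either all Poisson or all associative, with the following properties.

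(i) $R$ is graded by a root lattice $\Gamma$. It is generated by elements $x_k$ whose weights $\beta_k$ are positive roots that generate $\Gamma$.

(ii) $R$ is defined by homogeneous relations of weights $\beta_k+\beta_l$. In the Poisson case, $R$ is the polynomial ring in the $x_k$, and the relations are the values of $\{x_k,x_l\}$.

(iii) Every derivation of weight $0$, required to be Poisson in the Poisson case, lies in $\mathfrak t$.

For a pair with $\mathbf i$ reduced, $R(\mathsf b,\mathbf i)$ has these properties. Indeed, its weight spaces are finite-dimensional, so (iii) follows from Lemma 4.1.1.

**Proposition 4.2.1.** If two such algebras $R$ and $R'$ are isomorphic, then they are graded isomorphic.

*Proof.* Let $\mathfrak m$ and $\mathfrak m'$ be the augmentation ideals. Let $M$ bound the heights of all $\beta_k$ and $\beta'_k$, and fix $N>2M^2$. The finite-dimensional algebra $\bar R=R/\mathfrak m^N$ agrees with $R$ in all weights of height less than $N$. Define $\bar R'$ likewise.

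*Step 1: $\bar R\cong\bar R'$.* Let $\mathfrak n\subset R$ be the ideal corresponding to $\mathfrak m'$. It has codimension one, and it is a Poisson ideal in the Poisson case. The grading by height moves it in a family $\mathfrak n_z$, $z\in\mathbb C$, with $\mathfrak n_1=\mathfrak n$ and $\mathfrak n_0=\mathfrak m$.

The quotients $R/\mathfrak n_z^N$ are the fibres of a finitely generated $\mathbb C[z]$-module, and they are isomorphic to $\bar R'$ for $z\ne0$. So $\dim\bar R\ge\dim\bar R'$, and equality holds by symmetry. The module is therefore free, and $\bar R$ is a degeneration of $\bar R'$. By symmetry, $\bar R'$ is a degeneration of $\bar R$. Two orbits of the general linear group on structure constants that lie in each other's closures are equal. Hence $\bar R\cong\bar R'$.

*Step 2: a graded isomorphism $\bar R\to\bar R'$.* By (ii), every derivation of $\bar R$ of weight $0$ lifts to $R$. By (iii), the torus $\operatorname{Hom}(\Gamma,\mathbb C^\times)$ is then a maximal torus of the linear algebraic group $\operatorname{Aut}\bar R$. The same holds for $\bar R'$. Maximal tori are conjugate, so there is a graded isomorphism $\psi:\bar R\to\bar R'$.

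*Step 3: lifting.* The map $\psi$ matches the weights of $\mathfrak m/\mathfrak m^2$ with those of $\mathfrak m'/\mathfrak m'^2$. A weight of $R$ of height $r$ is a sum of at most $r$ weights of $\mathfrak m/\mathfrak m^2$, so its image has height at most $Mr$. The same is true for $\psi^{-1}$. Hence all generators and relations of either algebra have weights of height less than $N$ on both sides. So $\psi$ and $\psi^{-1}$ lift to mutually inverse graded homomorphisms. ∎

This finishes the proof of Theorem B.

## 5. Quantum Schubert cell algebras

### 5.1. The algebras

Let $\mathbf i$ be a tight reduced word for $w$ as in Theorem C. Take $\eta=0$ and the usual coprime integers $d_i$. No letter is free.

We recall the following facts; see [Lu, Chapters 1, 38, 40], [HS] and [GY2]. The braid operators are normalized so that (Q2) holds.

**(Q1)** $U_q[w]$ has a PBW basis in root vectors $x_k$ of weights $\beta_k$. Its defining relations express $x_kx_l-q^{\Lambda(e_k,e_l)}x_lx_k$, for $k<l$, in terms of $x_{k+1},\dots,x_{l-1}$.

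**(Q2)** $U_q[w]$ is stable under the operators $r_i$ on $U_q^+(\mathfrak g)$ defined on the Chevalley generators by $r_i(E_j)=\delta_{ij}$ and extended by
$$r_i(ff')=r_i(f)f'+q^{(\alpha_i,|f|)}f\,r_i(f').$$
The common kernel of the $r_i$ is $\mathbb C$.

**(Q3)** For each $j$ there is a homogeneous $\Delta_j$ of degree $\mathbf 1_j$ that commutes with each $x_k$ up to a power of $q$.

Each $r_i$ is non-zero on $U_q[w]$. Indeed, by (Q2) some composite of the $r_j$ takes a root vector whose weight involves $\alpha_i$ to a non-zero scalar, and this composite contains $r_i$.

### 5.2. Proof of Theorem C

Fix a group homomorphism $\log:\mathbb C^\times\to\mathbb Q$ with $\log q=1$. Let $\chi:\Gamma\to\mathbb C^\times$ be a character. We assign the type $(\mu,\log\chi)$ to

- an operator $D$ of weight $\mu$ with $D(ff')=D(f)f'+\chi(|f|)f\,D(f')$ for homogeneous $f$, which we call a *$\chi$-derivation*;
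- a non-zero element $y$ of weight $\mu$ with $yf=\chi(|f|)fy$ for homogeneous $f$, which we call *normal*.

Then $r_i$ has type $\epsilon_i$ and $\Delta_j$ has type $\nu_j$. The degree of a normal element satisfies (2.5) with $c=0$.

For a non-zero $\chi$-derivation $D$, put $\deg D=\max_k(\deg Dx_k-e_k)$.

**Lemma 5.2.1.** Let $D\ne0$ be a locally nilpotent $\chi$-derivation of type $(\mu,h)$ with $h(\mu)<0$. Then $m=\deg D$ has exactly one negative entry $m_p=-1$, and (2.5) holds with $c=-h(\mu)$.

*Proof.* By (Q1), the associated graded algebra for $\deg$ is the quantum affine space defined by $q^\Lambda$. The operator induced by $D$ sends a monomial $y$ of degree $v$ to $\xi(v)\,x^my$, computed in the quantum torus, and $\xi\neq0$.

Put $Z(v)=\chi(|v|)q^{\Lambda(v,m)}$. The Leibniz rule gives $\xi(v+v')=\xi(v)+Z(v)\xi(v')$. By symmetry in $v$ and $v'$,
$$\xi(v)\,(1-Z(v'))=\xi(v')\,(1-Z(v)).$$
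The number $Z(m)=\chi(\mu)$ is not a root of unity, so $\xi$ is a non-zero multiple of $1-Z$.

If $m\in\mathbb N^n$, then $\xi(km)\ne0$ for all $k\ge1$, and $D$ is not locally nilpotent on $x^m$. So $m$ has exactly one negative entry $m_p=-1$. For $k\ne p$ we get $\xi(e_k)=0$, and hence $Z(e_k)=1$. Applying $\log$ gives (2.5), and evaluating at $m$ gives $c=-h(\mu)$. ∎

*Proof of Theorem C.* The "if" part is clear. For the converse, we first check (iii) of §4.2.

Consider the $q^{(\alpha_i,\cdot)}$-derivations of weight $-\alpha_i$. They lower heights, so they are all locally nilpotent. By Lemmas 5.2.1 and 2.2.1, each non-zero one has degree $-Qe_p$, where $p$ is the first occurrence of $i$. Its leading term is determined by the scalar $\xi(e_p)$. These operators therefore form the line $\mathbb Cr_i$.

If $D$ is a derivation of weight $0$, it follows that $[D,r_i]\in\mathbb Cr_i$ for all $i$. After subtracting an element of $\mathfrak t$, we may assume that $D$ commutes with every $r_i$. Then $D=0$, by (Q2) and induction on the height.

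Thus (i)–(iii) hold. By Proposition 4.2.1, an isomorphism $U_q[w]\cong U_q[w']$ may be taken to be graded.

The proof of Lemma 3.3.1 uses only the elements $\Delta_j$ and equation (2.5) for the degrees of normal elements and of locally nilpotent operators. So it remains valid, by (Q3) and Lemma 5.2.1. Since no letter is free, the proof of Proposition 3.3.2, with $r_j$ in place of $\partial_j$, shows that the isomorphism $\Gamma\cong\Gamma'$ takes simple roots to simple roots and preserves $(\ ,\ )$. It is therefore induced by an isomorphism of Dynkin diagrams. Comparing Hilbert series, it takes the inversion set of $w$ to that of $w'$, and so it takes $w$ to $w'$. ∎
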